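\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theoremx}{Theorem}
\newtheorem{definitionx}{Definition}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\renewcommand{\thedefinitionx}{\Alph{definitionx}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}{\operatorname{avg}}

\title[The critical density for thin sets]{The Critical Density in the Shubin--Vakilian--Wolff Uncertainty Principle}
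\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shubin, Vakilian, and Wolff proved that a function and its Fourier transform cannot both be concentrated on sets of small density at the scale $1/|x|$. Wang and Wang recently showed that the critical density is at most $\frac12$, and left open whether it equals $\frac12$. We prove that it does not. In every dimension and at every scale $\kappa/|x|$, there is a non-zero $L^2$-function whose support and spectrum both have density less than $\frac12$. The distance from the critical density to $\frac12$ has the exact order $\kappa^6$ as $\kappa\to0$, and we find the critical density up to a logarithmic factor as $\kappa\to\infty$. We also show that every density below $1$ is allowed for functions with a fixed amount of smoothness and decay. The positive results rest on the windowing method developed by Lysen for Fourier uniqueness pairs.
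\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Throughout, $\|\cdot\|$ is the norm of $L^2(\R^d)$ and the Fourier transform is normalized by
\[
\hat f(\xi):=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}\,dx.
\]
The \emph{support} of $f$ is the measurable set $\{f\neq0\}$, with no closure taken, and the \emph{spectrum} of $f$ is the support of $\hat f$. Several classical forms of the uncertainty principle state that, for suitable sets $E,F\subset\R^d$,
\begin{equation}\label{eq:up}
\|f\|^2\le C\left(\int_{E^c}|f(x)|^2\,dx+\int_{F^c}|\hat f(\xi)|^2\,d\xi\right)\quad\text{for all }f\in L^2(\R^d).
\end{equation}
By the work of Benedicks \cite{Ben} and of Amrein and Berthier \cite{AB}, this holds when $E$ and $F$ have finite measure. By the Logvinenko--Sereda theorem (see \cite{Kov01}), it holds when $F$ is bounded and $E^c$ fills a fixed proportion of every cube of some fixed size.

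In their study of Anderson--Bernoulli models, Shubin, Vakilian, and Wolff \cite{SVW} found a class of pairs for which both sets may have infinite measure. We use the one-parameter version of their definition from \cite{WW}. The original is the case $\kappa=1$.

\begin{definitionx}[Thin sets]
Let $\kappa>0$ and $\rho_\kappa(x):=\min\{1,\kappa/|x|\}$. A measurable set $E\subset\R^d$ is \emph{$(\eps,\kappa)$-thin} if
\[
|E\cap B(x,\rho_\kappa(x))|\le\eps\,|B(x,\rho_\kappa(x))|\quad\text{for all }x\in\R^d.
\]
\end{definitionx}

\begin{definitionx}[Critical density]
A density $\eps\in[0,1)$ is \emph{admissible} if \eqref{eq:up} holds, with one constant $C$, for all $(\eps,\kappa)$-thin sets $E,F\subset\R^d$. The \emph{critical density} $\eps_c(d,\kappa)$ is the supremum of the admissible densities.
\end{definitionx}

\section{Prior results}
\begin{theoremx}[Shubin--Vakilian--Wolff \cite{SVW}]
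For every $d\ge1$ we have $\eps_c(d,1)>0$.
\end{theoremx}
Kovrizhkin \cite{Kov03} extended this to other pairs of radii, and Le Balc'h and Yu \cite{LY} applied both results to the observability of the Schr\"odinger equation. These works require a sufficiently small density. Shubin, Vakilian, and Wolff asked whether every $\eps<1$ is admissible \cite[p.~940]{SVW}. In 2026, Wang and Wang showed that the answer is no.

\begin{theoremx}[Wang--Wang \cite{WW}]\label{thm:ww}
We have $\eps_c(1,\kappa)\le\frac12$ for every $\kappa>0$, and
\[
\eps_c(1,\kappa)\ge\frac{1}{2(1+32\kappa)}\quad\text{for }0<\kappa\le1.
\]
\end{theoremx}
They also report formally verified proofs that, in every dimension, $\eps_c(d,\kappa)\le\frac12$ for all $\kappa$ and $\eps_c(d,\kappa)\ge\frac12-C_d\kappa^{1/3}$ for $\kappa\le\frac18$.

\subsection{The half-density gap}
The upper bound in Theorem~\ref{thm:ww} comes from two freely independent projections of trace $\frac12$, and it does not depend on $\kappa$. At the original scale the theorem gives $\frac1{66}\le\eps_c(1,1)\le\frac12$. The following problem is left open in \cite{WW}, where it is stated for $d=\kappa=1$:
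\begin{center}
\textit{Is the critical density equal to $\frac12$?}
\end{center}
The known bounds allow $\eps_c(d,\kappa)$ to be constant in $\kappa$, and they also allow it to leave $\frac12$ at a linear rate. So there is a quantitative question as well:
\begin{center}
\textit{How does the critical density depend on the scale $\kappa$?}
\end{center}

\subsection{The regularity gap}
A continuous function on $\R$ with $(\eps,\kappa)$-thin support has a zero in each interval $B(x,\rho_\kappa(x))$, however close $\eps$ is to $1$. If $\kappa<\frac14$, such zero sets contain supercritical pairs in the sense of Kulikov, Nazarov, and Sodin \cite{KNS}. By their uniqueness theorem, a function with $f,\hat f\in H^1(\R)$ and with thin support and spectrum must then vanish. This argument does not reach the original scale $\kappa=1$, but it suggests a third question:
\begin{center}
\textit{Does the question of Shubin, Vakilian, and Wolff have\\ a positive answer for regular functions?}
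\end{center}

The answer to the first question is no and the answer to the third is yes, in all dimensions and for all $\kappa$. For the second, we find the exact order as $\kappa\to0$ and the order up to a logarithmic factor as $\kappa\to\infty$.

Our positive results use the method of Lysen \cite[Lemma~2 and Theorem~1]{Lys}, which builds on \cite{KNS}. One multiplies $f$ by a translated window, applies an inequality of Poincar\'e--Wirtinger type at the scale dictated by the center of the window, and integrates over the centers. Plancherel's theorem turns the result into a comparison between $f$ and $\hat f$. The same argument for $\hat f$ gives the opposite comparison, and the two are played against each other. In \cite{Lys} the local input is a set of zeros. We replace it by two local inequalities for measurable sets, Lemmas~\ref{lem:sieve} and~\ref{lem:poincare}.

\section{Below half density}
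\subsection{The critical density}
Our first result gives a function for which the right-hand side of \eqref{eq:up} is exactly zero.

\begin{theorem}\label{thm:example}
For every $d\ge1$ and $\kappa>0$, there exist $\eps<\frac12$ and a non-zero $f\in L^2(\R^d)$ whose support and spectrum are $(\eps,\kappa)$-thin. In particular,
\[
\eps_c(d,\kappa)<\tfrac12 .
\]
There are constants $c,C,\kappa_0>0$, depending only on $d$, such that one can take
\[
\eps=\tfrac12-c\kappa^6\quad\text{if }\kappa\le1,\qquad\qquad
\eps=C\Big(\frac{\log\kappa}{\kappa}\Big)^d\quad\text{if }\kappa\ge\kappa_0.
\]
\end{theorem}

The exponent $6$ is optimal.

\begin{theorem}\label{thm:lower}
There is a constant $C$, depending only on $d$, such that $\eps_c(d,\kappa)\ge\frac12-C\kappa^6$ for all $\kappa>0$.
\end{theorem}

\begin{corollary}\label{cor:order}
There are constants $c,C>0$, depending only on $d$, such that
\begin{align*}
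c\kappa^6\le\tfrac12-\eps_c(d,\kappa)&\le C\kappa^6&&\text{for }0<\kappa\le1,\\
c\kappa^{-d}\le\eps_c(d,\kappa)&\le C\kappa^{-d}(\log\kappa)^d&&\text{for }\kappa\ge2.
\end{align*}
\end{corollary}
\begin{proof}
Only the lower bound for $\kappa\ge2$ needs an argument. By Theorem~\ref{thm:lower}, we can fix $\kappa'\le1$ with $\eps_c(d,\kappa')\ge\frac14$. Since $1\le\rho_\kappa/\rho_{\kappa'}\le\kappa/\kappa'$, every $(\eps,\kappa)$-thin set is $((\kappa/\kappa')^d\eps,\kappa')$-thin. Hence $\eps_c(d,\kappa)\ge\frac14(\kappa'/\kappa)^d$.
\end{proof}

\begin{remark}
The exponent has a simple explanation. Near $x$, thinness is tested at the length $\ell\approx\kappa/|x|$, while the relevant part of $f$ oscillates at the length $L\approx1/(\kappa|x|)$. A thin set can capture more than its share of such a function only by exploiting its zeros. The $\ell$-neighborhood of the zeros carries a proportion $(\ell/L)^3\approx\kappa^6$ of the mass.
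\end{remark}

\begin{remark}
We do not determine the numerical value of $\eps_c(1,1)$, and we do not know whether the logarithm in Corollary~\ref{cor:order} is needed.
\end{remark}

\subsection{Contracting cells}
We deduce Theorem~\ref{thm:example} from a criterion that involves only periodic functions and exponential sums. Write $\avg_B$ for the average over a set $B$, and $\M(H):=\lim_{R\to\infty}\avg_{[-R,R]^d}H$.

\begin{definition}[Contracting cell]\label{def:cell}
Fix $d$, $\kappa$ and $0<\eps<1$. A \emph{cell of density $\eps$} consists of the following data.
\begin{itemize}
\item[(i)] An absolutely summable family of complex numbers $c(y,\eta)$, where $y\in\R^d$ and $\eta\in\R^d\setminus\{0\}$. Its \emph{rows} and \emph{columns} are
\[
V_y(x):=\sum_\eta c(y,\eta)e^{2\pi i\eta\cdot x},\qquad W_\eta(\xi):=\sum_y c(y,\eta)e^{-2\pi iy\cdot\xi}.
\]
The row $V_0$ is required to be real-valued.
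\item[(ii)] Measurable functions $\alpha_y$ $(y\ne0)$ and $\beta_\eta$ on $\R^d$, each periodic with respect to some lattice, bounded above by $1$ and below by a common positive constant. The averages of $\alpha_y$ over all balls of radius $\kappa/|y|$, and of $\beta_\eta$ over all balls of radius $\kappa/|\eta|$, are required to be at most $\eps$.
\end{itemize}
The cell is \emph{contracting} if
\[
\Gamma:=\sum_{y\ne0}\M\Big(|V_y|^2\Big(\frac1{\alpha_y}-1\Big)\Big)+\sum_{\eta}\M\Big(|W_\eta|^2\Big(\frac1{\beta_\eta}-1\Big)\Big)<\M(V_0^2).
\]
\end{definition}

\begin{proposition}\label{prop:cell}
If there is a contracting cell of density $\eps$, then for every $\eps'>\eps$ there is a non-zero $f\in L^2(\R^d)$ whose support and spectrum are $(\eps',\kappa)$-thin.
\end{proposition}

For example, the cell with the single row $V_0(x)=\cos x_1$ and with $\beta_\eta\equiv\eps$ has $\Gamma=(\eps^{-1}-1)\M(V_0^2)$. It is contracting exactly when $\eps>\frac12$, which recovers the upper bound in Theorem~\ref{thm:ww}. Three rows will be enough to go below $\frac12$.

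\section{Every density for regular functions}
Let $\langle x\rangle:=(1+|x|^2)^{1/2}$, and let $\mathcal H^s$ be the Fourier symmetric Sobolev space with the norm
\[
\|f\|_{\mathcal H^s}^2:=\int_{\R^d}\langle x\rangle^{2s}|f(x)|^2\,dx+\int_{\R^d}\langle\xi\rangle^{2s}|\hat f(\xi)|^2\,d\xi.
\]

\begin{theorem}\label{thm:regular}
There is a constant $K_d$ with the following property. Let $\kappa>0$, $s\ge K_d(1+\kappa)$ and $0<\eps<1$. Then there is $C=C(d,\kappa,s,\eps)$ such that
\[
\|f\|_{\mathcal H^s}^2\le C\left(\int_{E^c}\langle x\rangle^{2s}|f(x)|^2\,dx+\int_{F^c}\langle\xi\rangle^{2s}|\hat f(\xi)|^2\,d\xi\right)
\]
for all $(\eps,\kappa)$-thin sets $E,F\subset\R^d$ and all $f\in\mathcal H^s$.
\end{theorem}

The required regularity does not depend on $\eps$. In particular, no non-zero Schwartz function has $(\eps,\kappa)$-thin support and spectrum, for any $\eps<1$ and any $\kappa$. By Theorem~\ref{thm:example}, the assumption $f\in\mathcal H^s$ cannot be replaced by $f\in L^2$.

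\section{Proof of Proposition~\ref{prop:cell}}
We relax the sets $E$ and $F$ to functions with values in $(0,1]$, and push these functions towards $1$ on the support and the spectrum by adding faster and faster oscillations. Related constructions with widely separated, rapidly oscillating pieces are due to Nazarov and Olevskii \cite{NO} and to Amit and Olevskii \cite{AO}.

The quantities $\Gamma$ and $\nu:=\M(V_0^2)$ are continuous in $c$ for the $\ell^2$-norm. After a truncation that is symmetric under $\eta\mapsto-\eta$, we may therefore assume that $c$ is finitely supported. Multiplying $c$ by a positive constant, we may also assume that $|V_0|\le\frac12$. Sums over $y$ and $\eta$ will run over the finitely many non-zero rows and columns.

If $H$ is the product of a finite exponential sum and a bounded periodic function, then its averages over large cubes converge to $\M(H)$ uniformly in the position of the cube. Approximating $h\in L^1$ by step functions, we get
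\begin{equation}\label{eq:mean}
\int h(x)H(Nx+z_N)\,dx\to\M(H)\int h(x)\,dx\quad\text{as }N\to\infty,
\end{equation}
for arbitrary shifts $z_N$. The convergence is uniform for $h$ in a compact subset of $L^1$.

Put $D(\theta):=\sup_x\avg_{B(x,\rho_\kappa(x))}\theta$. A \emph{state} is a triple $(f,\theta_1,\theta_2)$, where $f\in L^2$ and each $\theta_i$ is a measurable function with
\[
0<\inf\theta_i\le\sup\theta_i\le1,\qquad\theta_i=\eps\text{ outside a compact set},\qquad D(\theta_i)<\eps'.
\]
Its \emph{energy} is
\[
\mathcal E:=\int|f|^2\Big(\frac1{\theta_1}-1\Big)\,dx+\int|\hat f|^2\Big(\frac1{\theta_2}-1\Big)\,d\xi\ge0.
\]

\begin{lemma}\label{lem:step}
Let $(f,\theta_1,\theta_2)$ be a state of energy $\mathcal E$, let $\chi$ be the indicator function of a ball, and put $\phi:=\chi(1-\theta_1)f$. Given $\tau>0$, there are states $(f+u_N,\theta_{1,N},\theta_{2,N})$, defined for all large $N$, such that $u_N\to0$ weakly, $\|u_N\|\to\|c\|_{\ell^2}\|\phi\|$, and their energies satisfy
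\[
\limsup_{N\to\infty}\mathcal E_N\le\mathcal E-(\nu-\Gamma)\|\phi\|^2+\tau.
\]
\end{lemma}
\begin{proof}
Let $u_N(x):=\sum_{y,\eta}c(y,\eta)\phi(x-Ny)e^{2\pi iN\eta\cdot x}$. Then
\[
u_N(x)=\sum_y\phi(x-Ny)V_y(Nx),\qquad
\hat u_N(\xi)=\sum_\eta\hat\phi(\xi-N\eta)W_\eta(N(\xi-N\eta)).
\]
Since every $\eta$ is non-zero, $u_N\to0$ weakly. By \eqref{eq:mean}, $\|u_N\|^2\to\|\phi\|^2\sum_y\M(|V_y|^2)=\|\phi\|^2\|c\|_{\ell^2}^2$.

Take $T$ so large that $\chi$ vanishes outside $B(0,T)$. Let $0\le\Omega\le1$ be a compactly supported Lipschitz function equal to $1$ on $B(0,T)$. Put $q_N(x):=1+\chi(x)(1-\theta_1(x))V_0(Nx)$ and
\begin{align*}
\theta_{1,N}(x)&:=\theta_1(x)q_N(x)+\sum_{y\ne0}\Omega(x-Ny)\big(\alpha_y(Nx)-\eps\big),\\
\theta_{2,N}(\xi)&:=\theta_2(\xi)+\sum_\eta\Omega(\xi-N\eta)\big(\beta_\eta(N(\xi-N\eta))-\eps\big).
\end{align*}
We call the supports of the translates of $\Omega$ the \emph{patches}. For large $N$, the patches in each formula are far from each other and from the support of $\chi$, and they lie where $\theta_i=\eps$. On a patch, $\theta_{i,N}$ is a convex combination of $\eps$ and a value of $\alpha_y$ or $\beta_\eta$. Also $\frac12\theta_1\le\theta_1q_N\le\theta_1(2-\theta_1)\le1$. Thus $\theta_{i,N}\le1$, and $\theta_{i,N}$ has a positive lower bound that is independent of $T$ and $N$.

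We next check the averages. The normalized indicator functions of those balls $B(x,\rho_\kappa(x))$ that meet the support of $\chi$ lie in a compact subset of $L^1$. Since $\M(V_0)=0$, \eqref{eq:mean} shows that the averages over these balls change by $o(1)$, uniformly. A ball that meets the patch at $Ny$ has radius $\frac{\kappa}{N|y|}(1+O(N^{-1}))$. On it, $\Omega(\cdot-Ny)$ is within $O(N^{-1})$ of a constant in $[0,1]$. By Definition~\ref{def:cell}(ii), the average of $\theta_{1,N}$ over this ball is at most $\eps+O(N^{-1})$. The patches at $N\eta$ are treated in the same way, and all other averages are unchanged. Hence $D(\theta_{i,N})<\eps'$ for large $N$.

It remains to compute the energy. We have
\[
f+u_N=fq_N+\sum_{y\neq0}\phi(\cdot-Ny)V_y(N\,\cdot).
\]
These terms drift apart and the weights are uniformly bounded, so all cross terms tend to zero. The mass of $f$ on the patches also tends to zero. By \eqref{eq:mean}, the first term therefore contributes
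\[
\int|f|^2\Big(\frac{q_N}{\theta_1}-q_N^2\Big)+o(1)=\int|f|^2\Big(\frac1{\theta_1}-1\Big)-\nu\|\phi\|^2+o(1).
\]
On the support of the term with index $y\ne0$ we have $\theta_{1,N}=\alpha_y(N\,\cdot)$. So this term contributes $\|\phi\|^2\M(|V_y|^2(\alpha_y^{-1}-1))+o(1)$.

On the Fourier side the cross terms again tend to zero, and $\hat f$ contributes $\int|\hat f|^2(\theta_2^{-1}-1)+o(1)$. The term of $\hat u_N$ with index $\eta$ contributes at most
\[
\|\phi\|^2\M\big(|W_\eta|^2(\beta_\eta^{-1}-1)\big)+C\int_{|\xi|\ge T}|\hat\phi|^2+o(1),
\]
where $C$ does not depend on $T$. Adding the contributions and taking $T$ large proves the lemma.
\end{proof}

The map $(f,\theta_1,\theta_2)\mapsto(\hat f,\theta_2,\theta_1(-\,\cdot))$ is a bijection of states that preserves the energy. So Lemma~\ref{lem:step} also holds with $\phi:=\chi(1-\theta_2)\hat f$.

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
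Start from a state with $\|f_1\|=1$ and $\theta_1^{(1)}=\theta_2^{(1)}\equiv\eps$. Given the $n$th state, with energy $\mathcal E^{(n)}$, put
\[
\delta_n:=\max\big\{\|(1-\theta_1^{(n)})f_n\|,\ \|(1-\theta_2^{(n)})\hat f_n\|\big\}.
\]
Apply Lemma~\ref{lem:step} on the side where the maximum is attained, with a ball so large that $\frac12\delta_n^2\le\|\phi\|^2\le\delta_n^2$. Taking $\tau$ small and $N$ large, we obtain a new state with $f_{n+1}=f_n+w_n$ and
\begin{gather*}
\mathcal E^{(n+1)}\le\mathcal E^{(n)}-\tfrac12(\nu-\Gamma)\delta_n^2+2^{-n},\qquad\|w_n\|^2\le\|c\|_{\ell^2}^2\delta_n^2+2^{-n},\\
|\langle w_n,g\rangle|\le4^{-n}\quad\text{for }g=f_1,w_1,\dots,w_{n-1}.
\end{gather*}
The energies are non-negative and $\nu>\Gamma$, so $\sum\delta_n^2<\infty$. It follows that $\sum_{m,n}|\langle w_m,w_n\rangle|<\infty$. Hence $f_n$ converges in $L^2$ to some $f$, and $f\ne0$ because $|\langle f,f_1\rangle|\ge\frac23$.

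Along a subsequence, $\theta_i^{(n)}$ converges weak-$*$ in $L^\infty$ to some $\theta_i$ with $0\le\theta_i\le1$ and $D(\theta_i)\le\eps'$. Since $|f_n|^2\to|f|^2$ in $L^1$, along this subsequence
\[
\int(1-\theta_1)|f|^2=\lim\int(1-\theta_1^{(n)})|f_n|^2\le\lim\delta_n\|f_n\|=0.
\]
Thus $\one_{\{f\ne0\}}\le\theta_1$ almost everywhere, and likewise $\one_{\{\hat f\ne0\}}\le\theta_2$. Both sets are therefore $(\eps',\kappa)$-thin.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}
\subsection{A cell below half density}
Let $J(r):=\avg_{B(0,1)}\cos(rx_1)$. This is a constant multiple of $r^{-d/2}J_{d/2}(r)$, where $J_{d/2}$ is the Bessel function. Let $\zeta_1<\zeta_2<\cdots$ be its positive zeros. If $J(|k|\ell)=0$, then $e^{ik\cdot x}$ has average zero over every ball of radius $\ell$. We need a one-sided version of this fact. The auxiliary function in its proof is a standard one.

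\begin{lemma}\label{lem:helmholtz}
If $\Psi\in L^\infty(\R^d)$ satisfies $\Delta\Psi+(\zeta_1/\ell)^2\Psi\le0$ in the sense of distributions, then $\avg_B\Psi\le0$ for every ball $B$ of radius $\ell$.
\end{lemma}
\begin{proof}
By scaling, let $\ell=1$, and write $B=B(0,1)$. Let $U(x)$ be the average of $\cos(\zeta_1x\cdot e)$ over the unit vectors $e$. Then $U$ is radial, $\Delta U=-\zeta_1^2U$, and $\avg_{B(0,r)}U=J(\zeta_1r)$. By the divergence theorem, the radial derivative of $U$ at radius $r$ is $-\zeta_1^2rJ(\zeta_1r)/d$. It is negative for $0<r<1$ and zero at $r=1$. Since $\avg_BU=0$, the value $U_1$ of $U$ on the unit sphere is negative. Thus $q:=(U-U_1)\one_B$ is a non-negative $C^1$-function with $\Delta q+\zeta_1^2q=\zeta_1^2|U_1|\one_B$. Consequently,
\[
\zeta_1^2|U_1|\,\one_B*\Psi=q*(\Delta\Psi+\zeta_1^2\Psi)\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gain}
There are absolute constants $\omega_0,c_1>0$ with the following property. For every $\omega\ge\omega_0$ there exist real $2\pi$-periodic functions $P$ and $\psi$ on $\R$ such that
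\begin{itemize}
\item[(i)] $P$ is a trigonometric polynomial of degree $1$ with $|P|\le\frac18$;
\item[(ii)] $\psi$ is Lipschitz, $|\psi|\le\frac12$, and $\psi''+\omega^2\psi\le0$;
\item[(iii)] $\M(P^2\psi)\ge c_1\omega^{-3}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\omega\ge3$ we can choose $a\in[\frac\pi3,\frac{2\pi}3]$ such that $2a\omega$ is an odd multiple of $\pi$. Put
\[
P(s):=\frac{\cos s-\cos a}{12},\qquad
\psi(s):=\begin{cases}-\frac12\sin(\omega(s+a)),&|s|\le a,\\0,&a<|s|\le\pi,\end{cases}
\]
and extend $\psi$ periodically. Then $\psi$ is continuous and $\psi'$ jumps by $-\omega/2$ at both $a$ and $-a$. On the circle this gives
\[
\psi''+\omega^2\psi=-\frac\omega2(\delta_a+\delta_{-a}),
\]
so (i) and (ii) hold. Let $g:=P^2$, so that $g(\pm a)=0$ and $g''(\pm a)=\frac1{72}\sin^2a$. Testing the last identity against $\omega^{-2}g-\omega^{-4}g''$ gives
\[
\int_{-\pi}^\pi\psi g=\frac{\sin^2a}{72\,\omega^3}+\frac1{\omega^4}\int_{-\pi}^\pi\psi g^{(4)}\ge\frac1{96\,\omega^3}-O(\omega^{-4}).
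\]
This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}, apart from the bound for $\kappa\ge\kappa_0$]
We first choose the frequencies. Let $K$ be a positive integer and put
\[
\begin{cases}
\eta_0:=\dfrac1{3\pi K},\quad t:=2\eta_0,&\text{if }d=1,\\[2mm]
\eta_0:=\zeta_{K+1}^{-1}e_2,\quad t:=(\zeta_K^{-2}-\zeta_{K+1}^{-2})^{1/2},&\text{if }d\ge2.
\end{cases}
\]
The points $\eta_j:=\eta_0+jte_1$, $j\in\Z$, are all non-zero. Recalling that $\zeta_k=\pi k$ when $d=1$, we have in both cases
\begin{equation}\label{eq:zeros}
J(1/|\eta_j|)=0\quad\text{for }j=-1,0,1.
\end{equation}
Put
\[
Y:=\frac{e_1}{2\pi\kappa},\qquad\ell:=\frac\kappa{|Y|}=2\pi\kappa^2,\qquad\omega:=\frac{\zeta_1}{2\pi t\ell}=\frac{\zeta_1}{4\pi^2t\kappa^2}.
\]
Since $t\to0$ as $K\to\infty$, we can choose $K$ so that $\omega\ge\omega_0$. For $\kappa\le1$ we use one value of $K$, depending only on $d$. In that range $\omega^{-3}$ is a constant multiple of $\kappa^6$.

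Take $P$ and $\psi$ from Lemma~\ref{lem:gain}, and write $P(s)(1+\psi(s))=\sum_jp_je^{ijs}$. The series converges absolutely because the function is Lipschitz. Moreover $\sum|p_j|^2\le(\frac3{16})^2$, so $|p_j|\le\frac14$. Put
\[
I:=\M\big(P^2(1+\psi)\big),\qquad S:=\sum_{|j|\le1}|p_j|^2.
\]
Since $P$ has degree $1$, the Cauchy--Schwarz inequality gives $I^2\le S\,\M(P^2)$. Also $I>\M(P^2)$, so
\begin{equation}\label{eq:gain}
S-I\ge\frac{I}{\M(P^2)}\big(I-\M(P^2)\big)\ge\M(P^2\psi)\ge c_1\omega^{-3}.
\end{equation}

The cell has the three rows $y=0,Y,-Y$. With $Z:=\{\pm\eta_j:|j|\le1\}$, its non-zero coefficients are
\[
c(0,\eta)=1\ \ (\eta\in Z),\qquad c(Y,\eta_j)=p_j\ \ (j\in\Z),\qquad c(-Y,\eta_j)=\overline{p_j}\ \ (|j|\le1).
\]
The row $V_0$ is real, and $\|c\|_{\ell^2}^2\le7$. Writing $s=2\pi tx_1$, we have
\[
V_Y(x)=e^{2\pi i\eta_0\cdot x}P(s)(1+\psi(s)),\qquad
W_{\eta_j}(\xi)=1+2\operatorname{Re}\big(p_je^{-2\pi iY\cdot\xi}\big)\quad(|j|\le1).
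\]
For $0<\eps\le\frac12$, define
\[
\alpha_Y:=\eps(1+\psi(s)),\qquad\beta_{\eta_j}:=\eps W_{\eta_j}\quad(|j|\le1),
\]
and let all other $\alpha_y$ and $\beta_\eta$ be equal to $\eps$. These functions take values in $[\frac\eps2,\frac34]$. Since $2\pi t\omega=\zeta_1/\ell$, Lemma~\ref{lem:helmholtz} shows that $\alpha_Y$ has average at most $\eps$ over each ball of radius $\kappa/|Y|$. Since $2\pi|Y|=1/\kappa$, \eqref{eq:zeros} shows that $\beta_{\eta_j}$ has average exactly $\eps$ over each ball of radius $\kappa/|\eta_j|$. So we have a cell of density $\eps$.

The rows $Y$ and $-Y$ give
\[
\sum_{y\ne0}\M\Big(\frac{|V_y|^2}{\alpha_y}\Big)=\frac{I+S}\eps.
\]
For $|j|\le1$ we have $\M(W_{\eta_j}^2/\beta_{\eta_j})=\eps^{-1}=\eps^{-1}(\M(W_{\eta_j}^2)-2|p_j|^2)$. Hence
\[
\sum_\eta\M\Big(\frac{|W_\eta|^2}{\beta_\eta}\Big)=\frac{\|c\|_{\ell^2}^2-2S}\eps.
\]
By Parseval's identity, $\sum_y\M(|V_y|^2)=\sum_\eta\M(|W_\eta|^2)=\|c\|_{\ell^2}^2$. Therefore
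\[
\Gamma-\M(V_0^2)=\frac{\|c\|_{\ell^2}^2-(S-I)}\eps-2\|c\|_{\ell^2}^2.
\]
By \eqref{eq:gain}, this is negative whenever $\frac12-\frac{c_1}{14}\omega^{-3}<\eps\le\frac12$. Proposition~\ref{prop:cell} now gives the required function at the density $\frac12-\frac{c_1}{28}\omega^{-3}$.
\end{proof}

\subsection{A cell for large scales}
Here the rows and columns are smoothed Dirac combs. The smoothing is an iterated convolution of indicator functions, like the window in the proof of \cite[Theorem~2]{Lys}.

\begin{proof}[Proof of Theorem~\ref{thm:example} for $\kappa\ge\kappa_0$]
Let $\kappa$ be large, and put $n:=\lceil d\log\kappa\rceil$ and $R:=n\kappa$. Let $A$ be the $\Z^d$-periodization of the $n$-fold convolution of the uniform probability density on $[-\frac1R,\frac1R]^d$. Then $A$ is even, and its Fourier coefficients are
\[
a_j=\prod_{i=1}^d\left(\frac{\sin(2\pi j_i/R)}{2\pi j_i/R}\right)^n,\qquad j\in\Z^d.
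\]
The function $\tilde A(x):=A(x)-A(x+\frac12e_1)$ has coefficients $\tilde a_k$ with $\tilde a_0=0$ and $|\tilde a_k|\le2|a_k|$. Both functions vanish outside $\Sigma:=\frac12\Z^d+[-\frac1\kappa,\frac1\kappa]^d$. For $\kappa>4$, the two terms of $\tilde A$ have disjoint supports, so $\M(\tilde A^2)=2\M(A^2)$. Put $c(j,k):=a_j\tilde a_k$. Then $V_j=a_j\tilde A$ and $W_k=\tilde a_kA$. In particular, $V_0=\tilde A$ is real.

Let $\mathcal J:=\Z^d\cap[-R,R]^d$. If $0\ne j\in\mathcal J$, then $\kappa/|j|\ge1/(n\sqrt d)$. A ball of radius $\ell$ meets $O((1+\ell)^d)$ of the cubes that form $\Sigma$. So $\Sigma$ fills a proportion at most $C_d(n/\kappa)^d$ of each ball of radius $\kappa/|j|$, for some $C_d\ge1$. Put $\eps:=2C_d(n/\kappa)^d$. For $0\neq j\in\mathcal J$, let $\alpha_j=\beta_j$ equal $1$ on $\Sigma$ and $\eps/2$ elsewhere. Let all other $\alpha_y$ and $\beta_\eta$ equal $\eps$. This is a cell of density $\eps$, and the indices in $\mathcal J$ contribute nothing to $\Gamma$. With $\tau:=\sum_{j\notin\mathcal J}a_j^2$, we get
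\[
\Gamma\le\frac{\tau\M(\tilde A^2)+4\tau\M(A^2)}{\eps}=\frac{3\tau}\eps\M(V_0^2).
\]
For $m\in\Z$ with $|m|>R$, the square of the one-dimensional factor of $a_j$ at $j_i=m$ is at most $(2\pi)^{-2n}(R/m)^2$. These squares sum to at most $4R(2\pi)^{-2n}$, while the sum over all $m\in\Z$ is at most $7R$. Hence
\[
\tau\le d(7R)^d(2\pi)^{-2n}\le d(7n)^d\kappa^{-2d}.
\]
Thus $\tau/\eps=O(\kappa^{-d})$, and the cell is contracting for large $\kappa$. It remains to apply Proposition~\ref{prop:cell} with $\eps'=2\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
We say that $E$ is \emph{$\eps$-thin at radius $\ell$} if $|E\cap B|\le\eps|B|$ for every ball $B$ of radius $\ell$. We write $h_\pm:=\max\{\pm h,0\}$.

\subsection{A local inequality with cubic error}
The first lemma bounds the mass of a function near its zeros.

\begin{lemma}\label{lem:zeros}
If $u$ is a real Schwartz function on $\R$ and $A>0$, then
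\[
\int(A^2u'^2-u^2)_+\le4A^3\int|u'u''|.
\]
\end{lemma}
\begin{proof}
Let $H(u,w):=w^2\arctan(u/w)$ for $w\ne0$, and $H(u,0):=0$. Then $H\in C^1(\R^2)$, with $\partial_uH=w^3/(u^2+w^2)$ and $|\partial_wH|\le(\pi+\frac12)|w|$. Put $w=Au'$. The derivative of $H(u,w)$ has integral zero, so
\[
\frac1A\int_{\{w\neq0\}}\frac{w^4}{u^2+w^2}\le4\int|w||w'|=4A^2\int|u'u''|.
\]
Finally, $w^4/(u^2+w^2)\ge(w^2-u^2)_+$ when $w\neq0$.
\end{proof}

The deconvolution in the next proof follows the large sieve of Donoho and Logan \cite{DL}. What we need beyond their method is the cubic error term.

\begin{lemma}\label{lem:sieve}
There are constants $c_0\in(0,1)$ and $C_0$, depending only on $d$, with the following property. For $0<\sigma\le c_0$, let
\[
m_\sigma(\xi):=\begin{cases}1,&|\xi|\le\sigma,\\ \frac12,&\sigma<|\xi|\le c_0,\\0,&|\xi|>c_0.\end{cases}
\]
If $E$ is $\eps$-thin at radius $\ell$ and $u\in L^2$ vanishes outside $E$, then
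\[
\int m_\sigma(\ell\xi)|\hat u(\xi)|^2\,d\xi\le\eps(1+C_0\sigma^3)\|u\|^2.
\]
\end{lemma}
\begin{proof}
By scaling, let $\ell=1$. We claim that if $g=g_0+g_1$, where $g_0$ and $g_1$ have spectra in $\{|\xi|\le\sigma\}$ and $\{\sigma<|\xi|\le c_0\}$ respectively, then
\begin{equation}\label{eq:sieve}
\int_E|g|^2\le\eps\big((1+C_0\sigma^3)\|g_0\|^2+2\|g_1\|^2\big).
\end{equation}
Assume this, and let $\hat g:=m_\sigma\hat u$ and $X:=\int m_\sigma|\hat u|^2$. Then $\|g_0\|^2+2\|g_1\|^2=X$ and $X=\langle u,g\rangle$. Hence $X^2\le\|u\|^2\int_E|g|^2\le\eps(1+C_0\sigma^3)\|u\|^2X$, as required.

To prove \eqref{eq:sieve}, we may assume that $g_0$ and $g_1$ are Schwartz functions. Let $\varphi:=\one_{B(0,1)}/|B(0,1)|$. Since $\hat\varphi\ge\frac12$ for $|\xi|\le\frac16$, we can fix a real radial Schwartz function $k$ with $\hat k=1/\hat\varphi$ for $|\xi|\le\frac18$. We require $c_0\le\frac1{16}$. The constants $C$ and $C_1$ below depend only on $d$.

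The real function $h:=k*|g|^2$ satisfies $\varphi*h=|g|^2$ and $\int h=\|g\|^2$. Since $0\le\one_E*\varphi\le\eps$,
\begin{equation}\label{eq:deconv}
\int_E|g|^2=\int(\one_E*\varphi)h\le\eps\int h_+=\eps\Big(\|g\|^2+\int h_-\Big).
\end{equation}
Write $\Delta_yg(x):=g(x-y)-g(x)$. Using $\int k=1$, we have
\begin{align*}
h&=|g|^2+2\operatorname{Re}\big(\bar g\,(k*g-g)\big)+\int k(y)|\Delta_yg|^2\,dy\\
&\ge\tfrac12|g|^2-C_1|\nabla g|^2-r,
\end{align*}
where $C_1:=2\int|y|^2|k(y)|\,dy$ and
\[
r:=2|k*g-g|^2+2\int|k(y)|\,|\Delta_yg+y\cdot\nabla g|^2\,dy.
\]
As $k$ is even, $|\hat k(\xi)-1|\le C|\xi|^2$. So Plancherel's theorem gives
\[
\int r\le C\int|\xi|^4|\hat g|^2\le C\sigma^4\|g_0\|^2+Cc_0^4\|g_1\|^2.
\]
We also have $|g|^2\ge\frac12|g_0|^2-|g_1|^2$ and $|\nabla g|^2\le2|\nabla g_0|^2+2|\nabla g_1|^2$. Therefore
\[
\int h_-\le\int\big(2C_1|\nabla g_0|^2-\tfrac14|g_0|^2\big)_++C\sigma^4\|g_0\|^2+\big(\tfrac12+Cc_0^2\big)\|g_1\|^2.
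\]
The first integrand is at most the sum of $(2C_1(\partial_jw)^2-\frac1{4d}w^2)_+$ over $1\le j\le d$ and $w\in\{\operatorname{Re}g_0,\operatorname{Im}g_0\}$. Applying Lemma~\ref{lem:zeros} on each line parallel to $e_j$, we bound its integral by
\[
C\sum_j\|\partial_jg_0\|\,\|\partial_j^2g_0\|\le C\sigma^3\|g_0\|^2.
\]
If $c_0$ is small enough, we obtain $\int h_-\le C_0\sigma^3\|g_0\|^2+\|g_1\|^2$. Together with \eqref{eq:deconv}, this proves \eqref{eq:sieve}.
\end{proof}

\subsection{Integration over windows}
Let $G(x):=2^{d/4}e^{-\pi|x|^2}$ and $G_v(x):=G(x-v)$, so that $\|G\|=1$ and $\hat G=G$. For $f\in L^2$, define the measure
\[
d\mu_f(v,\xi):=|\widehat{G_vf}(\xi)|^2\,dv\,d\xi.
\]
Plancherel's theorem gives $|\widehat{G_vf}(\xi)|=|\widehat{G_\xi\hat f}(-v)|$. So replacing $f$ by $\hat f$ interchanges the roles of $|v|$ and $|\xi|$. It also gives, for $w\ge0$,
\begin{equation}\label{eq:marginals}
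\begin{aligned}
\int w(v)\,d\mu_f&=\iint w(x+y)|f(x)|^2G(y)^2\,dx\,dy,\\
\int w(\xi)\,d\mu_f&=\iint w(\xi+\eta)|\hat f(\xi)|^2G(\eta)^2\,d\xi\,d\eta.
\end{aligned}
\end{equation}
In particular, $\mu_f$ has total mass $\|f\|^2$. The next lemma says that each window sees a thin set at one fixed radius.

\begin{lemma}\label{lem:freeze}
Let $0\le\eps<\eps'$. There are $c>0$ and $R_0\ge1$, depending only on $d,\kappa,\eps,\eps'$, with the following property. If $E$ is $(\eps,\kappa)$-thin and $|v|\ge R_0$, then there is a set $E_v$ that is $\eps'$-thin at some radius $\ell_v\le\kappa/|v|$ and satisfies
\[
\int_{E_v^c}|G_vf|^2\le\int_{E^c}|G_vf|^2+2^{d/2}e^{-2c|v|^2}\|f\|^2\quad\text{for all }f\in L^2.
\]
\end{lemma}
\begin{proof}
Choose $\delta\in(0,\frac14)$ with $\eps\big(\frac{1+2\delta}{1-2\delta}\big)^d\le\eps'$. Choose $R_0\ge\max\{1,2\kappa\}$ with $\delta R_0^2\ge\kappa$. Put
\[
E_v:=E\cap B(v,\delta|v|),\qquad\ell_v:=\frac\kappa{(1+2\delta)|v|}.
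\]
If $B(y,\ell_v)$ meets $E_v$, then $|y-v|\le2\delta|v|$, and hence $\ell_v\le\rho_\kappa(y)\le\frac{1+2\delta}{1-2\delta}\ell_v$. Comparing $B(y,\ell_v)$ with $B(y,\rho_\kappa(y))$ shows that $E_v$ is $\eps'$-thin at radius $\ell_v$. The inequality holds with $c=\pi\delta^2$, by the size of $G_v$ outside $B(v,\delta|v|)$.
\end{proof}

To handle the bounded part of phase space, we use the following form of the Logvinenko--Sereda theorem.

\begin{theoremx}[Kovrijkine {\cite[Theorem~3 in the arXiv version]{Kov01}}]\label{thm:kov}
Let $S\subset\R^d$ be measurable, with $|S\cap Q|\ge\gamma|Q|$ for some $\gamma>0$ and every axis-parallel cube $Q$ of side $4$. There is $C=C(d,\gamma)$ such that $\|g\|^2\le e^{CR}\int_S|g|^2$ whenever $R\ge1$ and $g\in L^2$ has spectrum in $B(0,R)$.
\end{theoremx}

\begin{lemma}\label{lem:close}
Let $E$ be $(\eps,\kappa)$-thin with $\eps<1$, let $f\in L^2$, and let $L\ge\int_{E^c}|f|^2$. Suppose that, for some $c,C_1>0$ and $R_0\ge1$,
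\[
\mu_f(\{|\xi|\ge R\})\le C_1\big(L+e^{-cR^2}\|f\|^2\big)\quad\text{for all }R\ge R_0.
\]
Then $\|f\|^2\le CL$, where $C$ depends only on $d,\eps,c,C_1,R_0$.
\end{lemma}
\begin{proof}
Let $Q$ be a cube of side $4$, and let $Q'$ be the concentric cube of side $2$. By Vitali's lemma, there are disjoint balls $B(x_i,\rho_\kappa(x_i))\subset Q$, with $x_i\in Q'$, whose five-fold dilates cover $Q'$. Hence $|Q\setminus E|\ge(1-\eps)10^{-d}|Q|$, and Theorem~\ref{thm:kov} applies to $S=E^c$.

Write $f=f_0+f_1$, where $\hat f_0=\hat f\,\one_{B(0,R+1)}$. By \eqref{eq:marginals}, $\|f_1\|^2\le C\mu_f(\{|\xi|\ge R\})$. By Theorem~\ref{thm:kov}, $\|f_0\|^2\le2e^{CR}(L+\|f_1\|^2)$. Altogether,
\[
\|f\|^2\le Ce^{CR}\big(L+e^{-cR^2}\|f\|^2\big).
\]
For $R$ large enough, the last term can be absorbed into the left-hand side.
\end{proof}

We now integrate the local inequality over the windows. The idea of using a weight on Gaussian phase space that the Fourier transform turns into its complement is due to Wang and Wang \cite{WW}, who use $v^2/(v^2+\xi^2)$. Our weight is a step function fitted to Lemma~\ref{lem:sieve}.

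\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The statement is trivial for $\kappa\ge c_0$ if $C$ is large, so let $\kappa<c_0$. Put $T:=c_0/\kappa>1$ and $\sigma:=\kappa/T=\kappa^2/c_0$. It suffices to show that $\eps$ is admissible whenever $\eps(1+C_0\sigma^3)<\frac12$. Choose $\eps'>\eps$ and $\delta>0$ with
\[
\lambda:=(1+\delta)\eps'(1+C_0\sigma^3)<\tfrac12.
\]
Let $b(\tau)$ equal $1$ for $\tau\le1/T$, equal $\frac12$ for $1/T<\tau<T$, and equal $0$ for $\tau\ge T$. Then
\begin{equation}\label{eq:b}
b(\tau)+b(1/\tau)=1,\qquad\text{and}\qquad b(\tau)\ge\tfrac12\ \text{ for }\tau\le1.
\end{equation}

Let $E,F$ be $(\eps,\kappa)$-thin, let $f\in L^2$, and put $L:=\int_{E^c}|f|^2+\int_{F^c}|\hat f|^2$. For $|v|\ge R_0$, take $E_v$ and $\ell_v$ from Lemma~\ref{lem:freeze}. Since $\ell_v\le\kappa/|v|$, we have $b(|\xi|/|v|)\le m_\sigma(\ell_v\xi)$. Split $G_vf$ into its parts on $E_v$ and on $E_v^c$, and apply Lemma~\ref{lem:sieve} to the first part. This gives
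\[
\int b\Big(\frac{|\xi|}{|v|}\Big)|\widehat{G_vf}(\xi)|^2\,d\xi\le\lambda\|G_vf\|^2+(1+\delta^{-1})\int_{E_v^c}|G_vf|^2.
\]
Integrate over $|v|\ge R$, where $R\ge R_0$, and use Lemma~\ref{lem:freeze}. Then do the same with $\hat f$ and $F$. We obtain
\begin{align*}
\int_{|v|\ge R}\Big(b\Big(\frac{|\xi|}{|v|}\Big)-\lambda\Big)\,d\mu_f&\le C\big(L+e^{-cR^2}\|f\|^2\big),\\
\int_{|\xi|\ge R}\Big(b\Big(\frac{|v|}{|\xi|}\Big)-\lambda\Big)\,d\mu_f&\le C\big(L+e^{-cR^2}\|f\|^2\big),
\end{align*}
with constants that do not depend on $E$, $F$, $f$ or $R$. Add the two inequalities and use \eqref{eq:b}. Where both $|v|$ and $|\xi|$ are at least $R$, the total integrand is $1-2\lambda$. Where exactly one of them is, the integrand is at least $\frac12-\lambda$. Hence
\[
\big(\tfrac12-\lambda\big)\,\mu_f\big(\{\max\{|v|,|\xi|\}\ge R\}\big)\le2C\big(L+e^{-cR^2}\|f\|^2\big).
\]
By Lemma~\ref{lem:close}, this implies \eqref{eq:up}.
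\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}
We need a higher-order Poincar\'e--Wirtinger inequality in which the coefficient of the derivative term does not depend on the density. The proof combines Taylor's formula with an inequality of Remez type, in the spirit of \cite{Kov01}.

\begin{lemma}\label{lem:poincare}
There is a constant $K\ge1$, depending only on $d$, with the following property. If $s\ge K$ and $E$ is $\eps$-thin at radius $\ell$ with $\eps<1$, then for all $g\in L^2$,
\[
\|g\|^2\le\int\Big(\frac{K\ell|\xi|}s\Big)^{2s}|\hat g(\xi)|^2\,d\xi+C(d,s,\eps)\int_{E^c}|g|^2.
\]
\end{lemma}
\begin{proof}
By scaling and approximation, we may assume that $\ell=1$ and that $g$ is a Schwartz function. Put $k:=\lfloor d/2\rfloor+1$ and $n:=\lfloor s\rfloor-k$. We take $s$ so large that
\[
n\ge s/2\qquad\text{and}\qquad4^{-n}(1+n)^{2k}\le\tfrac12.
\]

Let $\gamma:=(1-\eps)/2$. There is a constant $A=A(d,n,\eps)$ such that, for every polynomial $Q$ of degree less than $n$, every $S\subset B(0,1)$ with $|S|\ge\gamma|B(0,1)|$, and every $0<\sigma<1$,
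\begin{equation}\label{eq:remez}
\sup_{B(0,2/\sigma)}|Q|\le A\sigma^{1-n}\big(\avg_S|Q|^2\big)^{1/2}.
\end{equation}
Indeed, normalize $Q$ so that its largest coefficient has modulus $1$. The left-hand side is then $O(\sigma^{1-n})$. The normalized polynomials form a compact set and have null zero sets. So there is $\delta>0$ such that each of them satisfies $|Q|\ge\delta$ on $B(0,1)$ outside a set of measure $\frac\gamma2|B(0,1)|$. This proves \eqref{eq:remez}. We now fix $\sigma:=\min\{1/A,\gamma/(2d)\}$.

Let $B=B(x,1)$. The set $B(x,1-2\sigma)\setminus E$ has measure at least $(1-\eps-2d\sigma)|B|\ge\gamma|B|$. Averaging over $z\in B(x,1-\sigma)$, we find a ball $B'=B(z,\sigma)\subset B$ with $|B'\setminus E|\ge\gamma|B'|$. Let $P$ be the Taylor polynomial of $g$ at $z$ of degree $n-1$, and put
\[
M^2:=\sum_{i_1,\dots,i_n}\sup_B|\partial_{i_1}\cdots\partial_{i_n}g|^2.
\]
Then $|g(y)-P(y)|\le M|y-z|^n/n!$ for $y\in B$. Applying \eqref{eq:remez} to $Q=P(z+\sigma\,\cdot)$ gives
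\[
\sup_B|P|\le A\sigma^{1-n}\Big(\frac{M\sigma^n}{n!}+\big(\avg_{B'\setminus E}|g|^2\big)^{1/2}\Big).
\]
Since $A\sigma\le1$, it follows that
\[
|g(x)|\le\frac{2M}{n!}+C\Big(\int_{B\setminus E}|g|^2\Big)^{1/2}.
\]
Estimate each supremum in $M$ by the Sobolev embedding $H^k(B)\subset L^\infty(B)$. Then square, integrate over $x$, and use $n!\ge(n/e)^n$. For some $K_1=K_1(d)\ge1$, we get
\[
\|g\|^2\le\int\Big(\frac{K_1|\xi|}n\Big)^{2n}(1+|\xi|)^{2k}|\hat g(\xi)|^2\,d\xi+C\int_{E^c}|g|^2.
\]
With $\tau:=2K_1|\xi|/n$, the weight in the first integral is at most
\[
4^{-n}(1+n)^{2k}\max\{1,\tau\}^{2n+2k}\le\tfrac12+\tfrac12\tau^{2s}.
\]
Absorb $\frac12\|g\|^2$ into the left-hand side. As $\tau\le4K_1|\xi|/s$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $K_d:=2K$, with $K$ as in Lemma~\ref{lem:poincare}. Put
\[
L:=\int_{E^c}\langle x\rangle^{2s}|f|^2+\int_{F^c}\langle\xi\rangle^{2s}|\hat f|^2,
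\]
and
\[
X(R):=\int_{|v|\ge R}|v|^{2s}\,d\mu_f,\qquad Y(R):=\int_{|\xi|\ge R}|\xi|^{2s}\,d\mu_f.
\]
By \eqref{eq:marginals}, $\|f\|_{\mathcal H^s}^2$ is comparable to $\int(1+|v|^{2s}+|\xi|^{2s})\,d\mu_f$. In particular, $X(R)$ and $Y(R)$ are finite.

Use Lemma~\ref{lem:freeze} with $\eps'=(1+\eps)/2$. For $|v|\ge R_0$ we have $K\ell_v/s\le1/(2|v|)$, so Lemma~\ref{lem:poincare} gives
\[
|v|^{2s}\|G_vf\|^2\le4^{-s}\int|\xi|^{2s}|\widehat{G_vf}(\xi)|^2\,d\xi+C|v|^{2s}\int_{E_v^c}|G_vf|^2.
\]
We integrate over $|v|\ge R$, where $R\ge R_0$. Since $\int|v|^{2s}G_v(x)^2\,dv\le C\langle x\rangle^{2s}$ and
\[
\one_{\{|v|\ge R\}}|\xi|^{2s}\le\one_{\{|v|\ge R\}}|v|^{2s}+\one_{\{|\xi|\ge R\}}|\xi|^{2s},
\]
we obtain
\[
X(R)\le4^{-s}\big(X(R)+Y(R)\big)+C\big(L+e^{-cR^2}\|f\|^2\big).
\]
The same argument for $\hat f$ and $F$ gives the same bound for $Y(R)$. As $s\ge1$, adding the two yields
\begin{equation}\label{eq:tails}
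X(R)+Y(R)\le4C\big(L+e^{-cR^2}\|f\|^2\big)\quad\text{for all }R\ge R_0.
\end{equation}
Since $\mu_f(\{|\xi|\ge R\})\le Y(R)$, Lemma~\ref{lem:close} shows that $\|f\|^2\le CL$. Using \eqref{eq:tails} once more, with $R=R_0$, we conclude that
\[
\|f\|_{\mathcal H^s}^2\le C\big(\|f\|^2+X(R_0)+Y(R_0)\big)\le CL.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AO} T. Amit and A. Olevskii, \emph{On the annihilation of thin sets}, arXiv:1711.04131.
\bibitem{AB} W. O. Amrein and A. M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24} (1977), 258--267.
\bibitem{Ben} M. Benedicks, \emph{On Fourier transforms of functions supported on sets of finite Lebesgue measure}, J. Math. Anal. Appl. \textbf{106} (1985), 180--183.
\bibitem{DL} D. L. Donoho and B. F. Logan, \emph{Signal recovery and the large sieve}, SIAM J. Appl. Math. \textbf{52} (1992), 577--591.
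\bibitem{Kov01} O. Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3037--3047; arXiv:math/0012186.
\bibitem{Kov03} O. Kovrizhkin, \emph{The uncertainty principle for certain densities}, arXiv:math/0212151.
\bibitem{KNS} A. Kulikov, F. Nazarov, and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.
\bibitem{LY} K. Le Balc'h and J. Yu, \emph{Application of uncertainty principles for decaying densities to the observability of the Schr\"odinger equation}, arXiv:2602.18371.
\bibitem{Lys} T. K. Lysen, \emph{Critical and asymmetric Fourier uniqueness pairs}, arXiv:2509.17600.
\bibitem{NO} F. Nazarov and A. Olevskii, \emph{A function with support of finite measure and ``small'' spectrum}, in: 50 Years with Hardy Spaces, Oper. Theory Adv. Appl. \textbf{261}, Birkh\"auser, 2018.
\bibitem{SVW} C. Shubin, R. Vakilian, and T. Wolff, \emph{Some harmonic analysis questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal. \textbf{8} (1998), 932--964.
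\bibitem{WW} M. Wang and Y. Wang, \emph{The Shubin--Vakilian--Wolff uncertainty principle at half density}, arXiv:2609.13958.
\end{thebibliography}
\end{document}
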